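\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\deb}{\stackrel{\mathcal{L}}{\longrightarrow}}

\begin{document}

\begin{center}
\Large\bf A short proof of the limit laws for the maximal spacing in several dimensions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Janson (1987) found the limit law and the almost sure fluctuations of the largest homothet of a convex body that avoids a uniform sample. Building on his estimates, Aaron, Cholaquidis and Fraiman (2017) obtained the same limit law, with almost sure bounds, for H\"older continuous densities.

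We give a short proof of their theorem that does not assume the uniform case. It consists of one exact first-moment computation and one monotone coupling. The hypotheses on the density and on its support are weakened along the way.
\end{abstract}

\noindent{\it Key words}: maximal spacing, random covering, Poisson process, Gumbel distribution.

\section{Introduction}

The maximal spacing of a sample in $\R^d$ is the size of the largest set of a prescribed shape that fits in the support and contains no observation. Deheuvels \cite{deh83} gave almost sure bounds for empty cubes in a uniform sample. Janson \cite{jan87} treated every convex shape and found the limit distribution, as a consequence of his work on random coverings \cite{jan86}. A related covering theorem is due to Hall \cite{hall85}.

Aaron, Cholaquidis and Fraiman \cite{acf} passed to non-uniform samples by weighting the volume of an empty set with the density at its centre. Their proof, the only one we know, takes Janson's estimates for the uniform case as given. It then treats piecewise constant densities on separated sets, piecewise constant densities on adjacent sets, and H\"older densities. This involves conditioning on the number of points in each cell of a mesh, comparing samples of different sizes cell by cell, and discarding the empty sets that lie near the walls of the mesh or near the boundary of the support.

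For balls and a homogeneous Poisson process, Penrose and Yang \cite{py24} gave another proof of the Hall--Janson theorem, with a rate of convergence. They count the local minima of the uncovered set by the Mecke formula. To turn this mean into a probability they use a general position lemma, a percolation bound and, as the main step, a second-moment estimate.

Our purpose is to prove the theorem of \cite{acf} from textbook facts alone, for every convex shape and every $d\geq1$. There are two steps.
\begin{enumerate}
\item In a \emph{fixed} cube we count only the \emph{highest} centre of an empty translate. This count is $0$ or $1$, so its mean is already a probability. The mean is an explicit integral, and dominated convergence gives its asymptotics. No second moment and no general position lemma are needed.
\item On each cube of a mesh we place the sample between two homogeneous Poisson processes. Independence gives one bound on the distribution function, and the Harris inequality gives the other. The latter permits overlaps, so the walls of the mesh and the boundary of the support need no probabilistic estimates of their own.
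\end{enumerate}
The three assertions of the theorem then follow from a single inequality.

Several ingredients are borrowed. Locating an uncovered region by a corner where $d$ boundaries meet, and combining a mesh with a correlation inequality, are ideas of Janson \cite{jan86}. Computing the mean number of corners by the Mecke formula, and sliding along tangent hyperplanes as in Lemma~\ref{top}(a), are in \cite{py24} for balls. The subsequence used for the almost sure bounds is that of \cite{jan87,acf}. What we contribute is the exact formula \eqref{exact} with its elementary evaluation, and the direct passage from it to a general density.

Section~\ref{results} contains the definitions and the statements. All the proofs are in Appendix~A.

\section{Main definitions and results}\label{results}

The interior, boundary and Lebesgue measure of $S\subset\R^d$ are written $\mathring S$, $\partial S$ and $|S|$. Throughout, $A\subset\R^d$ is compact and convex, with $|A|=1$ and $0\in\mathring A$. The last condition holds if the barycentre of $A$ is the origin, as in \cite{acf}.

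Let $\sigma$ be the $(d-1)$-dimensional Hausdorff measure on $\partial A$. At $\sigma$-almost every point $a$, the set $A$ has a unique outer unit normal $\nu(a)$; such points are called regular. For $y=(y_1,\dots,y_d)\in(\partial A)^d$ put
$$D(y)=\big|\det\big(\nu(y_1),\dots,\nu(y_d)\big)\big|,$$
with $D(y)=0$ if some $y_i$ is not regular. For $v\in\R^d$, let $\Gamma_v$ be the set of those $y$ with $D(y)>0$ for which all the coordinates of $v$ in the basis $(\nu(y_i))_{i\le d}$ are positive. Janson's constant $\alpha_A\in(0,\infty)$ is the value taken, for almost every $v$, by
\begin{equation}\label{alpha}
\alpha_A(v)=\frac1{d!}\int_{\Gamma_v}D(y)\,\sigma^d(dy);
\end{equation}
see \cite[Corollary 7.4]{jan86}, and also Remark~\ref{const} below. We write $U$ for a random variable with distribution function $\exp(-e^{-t})$.

\subsection{The theorem of Aaron, Cholaquidis and Fraiman and its extension}

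Let $X_1,X_2,\dots$ be iid with a density $f$ that vanishes outside a compact set $S$ and satisfies $f\geq f_0>0$ on $S$. Put $\aleph_n=\{X_1,\dots,X_n\}$.

\begin{definition}[\cite{acf}]
The maximal spacing of $\aleph_n$ is
$$\Delta_n=\sup\big\{r>0:\ x+rf(x)^{-1/d}A\subset S\setminus\aleph_n\text{ for some }x\in S\big\}.$$
We set $V_n=\Delta_n^d$ and $U_n=nV_n-\log n-(d-1)\log\log n-\log\alpha_A$.
\end{definition}

The main result of \cite{acf} reads as follows.

\begin{theorem}[{\cite[Theorem 2]{acf}}]\label{old}
Suppose that $f$ is H\"older continuous on $S$ and that, for some $\kappa<d$, the set $\partial S$ can be covered by $O(\eps^{-\kappa})$ balls of radius $\eps$ as $\eps\to0$. Then
\begin{gather}
U_n\deb U,\label{law}\\
\liminf_{n\to\infty}\frac{nV_n-\log n}{\log\log n}\geq d-1\quad\text{a.s.},\label{inf}\\
\limsup_{n\to\infty}\frac{nV_n-\log n}{\log\log n}\leq d+1\quad\text{a.s.}\label{sup}
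\end{gather}
\end{theorem}

Our argument uses less. Let $m(\delta)=\sup\{|f(x)-f(x')|:x,x'\in S,\ \|x-x'\|\leq\delta\}$.

\begin{theorem}\label{main}
If $|\partial S|=0$ and $m(\delta)\log(1/\delta)\to0$ as $\delta\to0$, then \eqref{law}, \eqref{inf} and \eqref{sup} hold.
\end{theorem}

Theorem~\ref{main} contains Theorem~\ref{old}. Indeed, H\"older continuity means that $m(\delta)=O(\delta^\beta)$ for some $\beta>0$, and the covering hypothesis gives $|\partial S|=O(\eps^{d-\kappa})\to0$.

\section{Appendix A}

After two lemmas we treat a homogeneous Poisson process in a cube, then a sample with density $f$, and finally we deduce Theorem~\ref{main}. A \emph{configuration} is a locally finite subset of $\R^d$, and $\Pi_w$ is a Poisson process on $\R^d$ with intensity $w$. We use four standard facts.

\begin{itemize}
\item \emph{Mecke formula} \cite[Theorem 4.4]{lp}. For measurable $H\geq0$, summing over the $d$-tuples $\xi$ of distinct points of $\Pi_w$,
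$$\E\sum_{\xi}H(\xi,\Pi_w)=w^d\int_{(\R^d)^d}\E H\big(\xi,\Pi_w\cup\{\xi_1,\dots,\xi_d\}\big)\,d\xi.$$
\item \emph{Harris inequality} \cite[Theorem 20.4]{lp}. If finitely many events $E_i$ are determined by a Poisson process and are preserved when points are added, then $\pr(\bigcap E_i)\geq\prod\pr(E_i)$.
\item \emph{Area formula} \cite[Theorem 3.2.5]{fed}. For Lipschitz $\Phi:\R^N\to\R^N$ and measurable $H\geq0$,
$$\int\sum_{u\in\Phi^{-1}(\xi)}H(u)\,d\xi=\int H(u)\,|\det\Phi'(u)|\,du.$$
\item \emph{Convexity} \cite[Sections 1.5, 1.7 and 2.2]{sch}. The set $\partial A$ is a finite union of Lipschitz graphs. The gauge $g(z)=\inf\{t>0:z\in tA\}$ satisfies $\mathring A=\{g<1\}$ and $\partial A=\{g=1\}$. It is differentiable at each regular $a\in\partial A$, and $\nabla g(a)$ is a positive multiple of $\nu(a)$.
\end{itemize}

\subsection{Preliminary lemmas}

The \emph{contacts} of $x\in\R^d$ with a configuration $\eta$ are the points of $\eta\cap(x+\partial A)$. Let $k(x,\eta)$ be their number. The first lemma counts the points with at least $d$ contacts.

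\begin{lemma}\label{count}
For measurable $F\geq0$,
$$\E\sum_{x:\,k(x,\Pi_w)\geq d}F(x,\Pi_w)=\frac{w^d}{d!}\int_{\R^d}\int_{(\partial A)^d}\E F\big(x,\Pi_w\cup\{x+y_1,\dots,x+y_d\}\big)D(y)\,\sigma^d(dy)\,dx.$$
\end{lemma}

\begin{proof}
Define $\Phi:\R^d\times(\partial A)^d\to(\R^d)^d$ by $\Phi(x,y)=(x+y_i)_{i\leq d}$. Both spaces have dimension $d^2$. Almost everywhere, the differential of $\Phi$ is $(h,u_1,\dots,u_d)\mapsto(h+u_i)_{i\leq d}$, where $u_i\perp\nu(y_i)$. Split the $i$th factor of the target as $\nu(y_i)^\perp\oplus\R\nu(y_i)$. The differential becomes block triangular, its diagonal blocks being the identity and $h\mapsto(\langle h,\nu(y_i)\rangle)_{i\leq d}$. So the Jacobian of $\Phi$ is $D(y)$.

Put $G=F/\big(k(k-1)\cdots(k-d+1)\big)$ where $k\geq d$, and $G=0$ elsewhere. The denominator is the number of $d$-tuples of distinct contacts. Hence the left-hand side of the lemma equals
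$$\E\sum_\xi\sum_{(x,y)\in\Phi^{-1}(\xi)}G(x,\Pi_w)=w^d\iint\E G\big(x,\Pi_w\cup\{x+y_1,\dots,x+y_d\}\big)D(y)\,\sigma^d(dy)\,dx,$$
by the Mecke formula and then the area formula, applied in Lipschitz charts of $\partial A$. For fixed $(x,y)$ with $D(y)>0$, the $y_i$ are distinct and $\Pi_w$ almost surely misses the null set $x+\partial A$. Thus $k=d$ and $G=F/d!$ in the last integral.
\end{proof}

The second lemma is deterministic. Fix a cube $Q=[0,L]^d$ and a vector $v\neq0$. Order $\R^d$ lexicographically, in linear coordinates the first of which is $\langle\cdot,v\rangle$. For a configuration $\eta$, the set
$$Z(\eta)=\{x\in Q:\ \eta\cap(x+\mathring A)=\emptyset\}$$
is compact. When it is not empty, we call its largest point the \emph{top} of $\eta$.

\begin{lemma}\label{top}
Let $x\in\mathring Q$.
\begin{itemize}
\item[(a)] If $x$ is the top of $\eta$, with contacts $x+y_1,\dots,x+y_k$, then $k\geq d$. If moreover $k=d$ and $D(y)>0$, then $v$ has no negative coordinate in the basis $(\nu(y_i))_{i\le d}$.
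\item[(b)] For each $y\in\Gamma_v$ there are finitely many balls, disjoint from $x+A$, with the following property. If $\eta$ misses $x+\mathring A$, contains $x+y_1,\dots,x+y_d$ and meets each of the balls, then $x$ is the top of $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose an outer unit normal $\nu_i$ to $A$ at each $y_i$. If $\langle h,\nu_i\rangle\leq0$ for all $i$, then $x+th\in Z(\eta)$ for small $t>0$. Indeed, $\langle y_i-th,\nu_i\rangle\geq\langle y_i,\nu_i\rangle$ gives $y_i-th\notin\mathring A$, and the rest of $\eta$ is at positive distance from $x+A$.

If $k<d$, take $h\neq0$ orthogonal to all the $\nu_i$. Both points $x\pm th$ lie in $Z(\eta)$, and one of them exceeds $x$, a contradiction. Now suppose that $k=d$, $D(y)>0$ and $v=\sum c_i\nu_i$ with $c_j<0$. Take $h$ with $\langle h,\nu_j\rangle=-1$ and $\langle h,\nu_i\rangle=0$ for $i\neq j$. Then $\langle h,v\rangle=-c_j>0$, so $x+th\in Z(\eta)$ exceeds $x$, again a contradiction.

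(b) The vectors $\nabla g(y_i)$ form a basis in which $v$ has positive coordinates. So if $\|h\|=1$ and $\langle h,v\rangle\geq0$, then $\max_i\langle h,\nabla g(y_i)\rangle>0$. By compactness this maximum is at least some $c>0$. Consequently there is $\delta>0$ such that
$$\min_i g(y_i-h)\leq1-c\|h\|/2<1\qquad\text{whenever }0<\|h\|<\delta\text{ and }\langle h,v\rangle\geq0.$$
For such $h$, the set $x+h+\mathring A$ contains some $x+y_i$. Thus no point of $Z(\eta)$ at distance less than $\delta$ from $x$ exceeds $x$.

Next let $K=\{z\in Q:\|z-x\|\geq\delta\}$. For $z\in K$ the open set $(z+\mathring A)\setminus(x+A)$ is not empty, since $A$ contains no other translate of itself. Choose in it a closed ball of positive radius. This ball lies in $z'+\mathring A$ for all $z'$ near $z$. As $K$ is compact, we can select finitely many of these balls so that every $z+\mathring A$ with $z\in K$ contains one of them. If $\eta$ meets them all, then $Z(\eta)\cap K=\emptyset$. Since $x\in Z(\eta)$, it is the top.
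\end{proof}

\subsection{Constant intensity on a cube}

Let $p(w,L)$ be the probability that $x+\mathring A$ misses $\Pi_w$ for some $x\in[0,L]^d$.

\begin{proposition}\label{local}
As $w\to\infty$, uniformly for $L$ in compact subsets of $(0,\infty)$,
$$p(w,L)\sim\alpha_AL^dw^de^{-w}.$$
\end{proposition}

\begin{proof}
It suffices to treat a fixed $L$, because pointwise convergence of monotone functions to a continuous limit is locally uniform. By Fubini's theorem, almost every $v$ has the following property: for $\sigma^d$-almost every $y$ with $D(y)>0$, no coordinate of $v$ in the basis $(\nu(y_i))_{i\le d}$ is zero. Fix such a $v\neq0$ with $\alpha_A(v)=\alpha_A$. Note that $p(w,L)$ is the probability that $\Pi_w$ has a top.

Apply Lemma~\ref{count} to the indicator $F(x,\eta)$ that $x$ lies in $\mathring Q$ and is the top of $\eta$. There is at most one such $x$, and it has at least $d$ contacts by Lemma~\ref{top}(a). Therefore
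\begin{equation}\label{exact}
\pr(\Pi_w\text{ has a top in }\mathring Q)=\frac{w^de^{-w}}{d!}\int_{\mathring Q}\int_{(\partial A)^d}q_w(x,y)D(y)\,\sigma^d(dy)\,dx.
\end{equation}
Here $e^{-w}$ is the probability that $\Pi_w$ misses $x+A$, and $q_w(x,y)$ is the probability that $x$ is the top of
$$\big(\Pi_w\setminus(x+A)\big)\cup\{x+y_1,\dots,x+y_d\}.$$
For almost every $y\notin\Gamma_v$ the integrand vanishes, by Lemma~\ref{top}(a) and the choice of $v$. For $y\in\Gamma_v$ we have $q_w(x,y)\to1$ by Lemma~\ref{top}(b), since $\Pi_w$ meets any fixed ball with probability tending to $1$. By dominated convergence and \eqref{alpha}, the probability \eqref{exact} equals $(\alpha_A(v)+o(1))L^dw^de^{-w}$.

It remains to show that a top on $\partial Q$ is negligible. Since $0\in\mathring A$, we can cover $\partial Q$ by $O(w^{d-1})$ sets of the form $z-w^{-1}A$. If $x\in z-w^{-1}A$ and $w>1$, convexity gives $z+(1-w^{-1})\mathring A\subset x+\mathring A$. The smaller set misses $\Pi_w$ with probability $\exp(-w(1-w^{-1})^d)\leq e^{d-w}$. Hence $\pr(Z(\Pi_w)\cap\partial Q\neq\emptyset)=O(w^{d-1}e^{-w})$.
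\end{proof}

\begin{remark}\label{const}
Since $p(w,L)$ does not involve $v$, this argument also proves that $\alpha_A(v)$ is almost everywhere constant.
\end{remark}

\subsection{General densities}

\begin{proposition}\label{global}
Assume the hypotheses of Theorem~\ref{main}. Let $w_n\sim\log n$, put $\lambda_n=\alpha_Anw_n^{d-1}e^{-w_n}$, and let $0<\eps<1$. Then, for all large $n$,
$$e^{-(1+\eps)\lambda_n}-2n^{-1/3}\ \leq\ \pr(nV_n\leq w_n)\ \leq\ e^{-(1-\eps)\lambda_n}+2n^{-1/3}.$$
\end{proposition}

\begin{proof}
Write $w=w_n$ and $r=(w/n)^{1/d}$, so that the event in question is $\{\Delta_n\leq r\}$.

\emph{The coupling.} Take a Poisson process of unit intensity on $\R^d\times(0,\infty)$. For a function or a constant $\varphi\geq0$, let $\Pi_\varphi$ consist of the first coordinates of its points $(x,s)$ with $s\leq\varphi(x)$. This is a Poisson process of intensity $\varphi$, and it increases with $\varphi$. For $x\in S$ the pairs $(x,s/f(x))$ form a Poisson process of intensity $f(x)\,dx\,dt$. Listing them by increasing second coordinate gives iid points with density $f$, which we take as $X_1,X_2,\dots$ Each $\Pi_{tf}$ is then an initial segment of this sequence, whose length is Poisson with mean $t$. By Chebyshev's inequality, the event
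$$\Omega_n=\big\{\Pi_{(n-n^{2/3})f}\subset\aleph_n\subset\Pi_{(n+n^{2/3})f}\big\}$$
has probability at least $1-2n^{-1/3}$.

\emph{The mesh.} Fix $b$ with $(2/f_0)^{1/d}A\subset(-b,b)^d$, and then $L>2b$ with $(1-2b/L)^d>1-\eps$. Tile $\R^d$ by closed cubes $Q_i$ of side $Lr$, and let $Q_i^\pm$ be the concentric cubes of side $(L\pm2b)r$. Let $I$ index the cubes $Q_i$ that meet $S$, and $J\subset I$ those contained in $S$. For $i\in I$, let $f_i$ be a value of $f$ on $Q_i\cap S$. The cubes indexed by $I\setminus J$ meet the compact null set $\partial S$, so their total volume tends to $0$. As $f$ is uniformly continuous on $S$, it follows that
\begin{equation}\label{riemann}
\sum_{i\in I}f_i|Q_i|\to1\qquad\text{and}\qquad\sum_{i\in J}f_i|Q_i|\to1.
\end{equation}
On $S\cap Q_i^+$ we have $|f/f_i-1|\leq m\big(\sqrt d\,(L+2b)r\big)/f_0=o(1/\log n)$. So for large $n$ there is $\theta=\theta_n\in(1,2]$, with $\theta=1+o(1/\log n)$, such that for all $i\in I$
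\begin{equation}\label{theta}
f_i/\theta<(1-n^{-1/3})f<(1+n^{-1/3})f<\theta f_i\qquad\text{on }S\cap Q_i^+.
\end{equation}
In particular, on $\Omega_n$, the inclusions $\Pi_{nf_i/\theta}\subset\aleph_n\subset\Pi_{\theta nf_i}$ hold inside $S\cap Q_i^+$.

\emph{The comparison.} Define the events
\begin{align*}
E_i^+&=\big\{x+r(\theta f_i)^{-1/d}\mathring A\text{ misses }\Pi_{nf_i/\theta}\text{ for some }x\in Q_i\big\},\\
E_i^-&=\big\{x+r(f_i/\theta)^{-1/d}\mathring A\text{ misses }\Pi_{\theta nf_i}\text{ for some }x\in Q_i^-\big\},
\end{align*}
and suppose that $\Omega_n$ occurs. If $\Delta_n>r$, then $x+rf(x)^{-1/d}A\subset S\setminus\aleph_n$ for some $i\in I$ and $x\in Q_i\cap S$. This set lies in $S\cap Q_i^+$, and $f(x)<\theta f_i$ by \eqref{theta}, so $E_i^+$ occurs. In the other direction, let $E_i^-$ occur for some $i\in J$. The set in its definition lies in $\mathring Q_i\subset S$, and so it misses $\aleph_n$. Since $f(x)>f_i/\theta$, it contains $x+r'f(x)^{-1/d}A$ for some $r'>r$. Hence $\Delta_n>r$.

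The events $E_i^-$ are independent, being determined by the points in the disjoint sets $\mathring Q_i\times(0,\infty)$. The complements of the $E_i^+$ are preserved when points are added, so the Harris inequality applies to them. We obtain
\begin{equation}\label{sandwich}
\prod_{i\in I}\big(1-\pr(E_i^+)\big)-2n^{-1/3}\leq\pr(\Delta_n\leq r)\leq\prod_{i\in J}\big(1-\pr(E_i^-)\big)+2n^{-1/3}.
\end{equation}
Now $w\theta^{\pm2}=w+o(1)$, $|Q_i|=L^dw/n$ and $f_0\leq f_i\leq\max_Sf$. Scaling and Proposition~\ref{local} give, uniformly in $i$,
\begin{align*}
\pr(E_i^+)&=p\big(w\theta^{-2},\,L(\theta f_i)^{1/d}\big)\sim\alpha_AL^df_iw^de^{-w}=\lambda_nf_i|Q_i|,\\
\pr(E_i^-)&=p\big(w\theta^{2},\,(L-2b)(f_i/\theta)^{1/d}\big)\sim(1-2b/L)^d\lambda_nf_i|Q_i|.
\end{align*}
These probabilities tend to $0$ uniformly. By \eqref{riemann}, the logarithms of the two products in \eqref{sandwich} are therefore asymptotic to $-\lambda_n$ and $-(1-2b/L)^d\lambda_n$. The choice of $L$ completes the proof.
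\end{proof}

\subsection*{Proof of Theorem \ref{main}}

\subsubsection*{Proof of \eqref{law}}

Fix $t\in\R$ and take $w_n=\log n+(d-1)\log\log n+\log\alpha_A+t$. Then $\lambda_n\to e^{-t}$. As $\eps$ is arbitrary, Proposition~\ref{global} gives $\pr(U_n\leq t)\to\exp(-e^{-t})$.

\subsubsection*{Proof of \eqref{inf} and \eqref{sup}}

Fix $c\in\R$, and take $w_n=\log n+c\log\log n$, $\eps=1/2$ and $n_j=\lceil e^{\sqrt j}\rceil$. Then $\sum_jn_j^{-1/3}<\infty$ and $\lambda_{n_j}\sim\alpha_Aj^{(d-1-c)/2}$. Since $n_{j+1}/n_j=1+O(j^{-1/2})$ and $w_{n_j}=O(j^{1/2})$, we have
\begin{equation}\label{interp}
\frac{n}{n_j}\,w_{n_j}=w_n+O(1)\quad\text{and}\quad\frac{n}{n_{j+1}}\,w_{n_{j+1}}=w_n+O(1)\qquad\text{for }n_j\leq n\leq n_{j+1}.
\end{equation}

If $c<d-1$, then $\pr(n_jV_{n_j}\leq w_{n_j})\leq\exp(-\lambda_{n_j}/2)+2n_j^{-1/3}$ for large $j$, and this is summable. The sequence $V_n$ is non-increasing. So, by the Borel--Cantelli lemma and \eqref{interp}, almost surely $nV_n\geq nV_{n_{j+1}}\geq w_n-O(1)$ for large $j$ and $n_j\leq n\leq n_{j+1}$. Letting $c\uparrow d-1$ proves \eqref{inf}.

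If $c>d+1$, then $\pr(n_jV_{n_j}>w_{n_j})\leq\frac32\lambda_{n_j}+2n_j^{-1/3}$ for large $j$, and this is summable too. In the same way, almost surely $nV_n\leq nV_{n_j}\leq w_n+O(1)$ for large $j$ and $n_j\leq n\leq n_{j+1}$. Letting $c\downarrow d+1$ proves \eqref{sup}. \qed

\end{document}
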